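\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
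\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\len}{length}

\title{Brauer groups of globally $F$-regular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F22, 13A35, 14B05, 14G17}
\keywords{Brauer group, $F$-regularity, $F$-signature, Cartier operator}

\begin{document}

\begin{abstract}
Let $X$ be a projective globally $F$-regular variety over an algebraically closed or finite field of characteristic $p>0$. We prove that the Brauer groups of $X$ and of its regular locus are finite, $p$-primary torsion included. This answers Artin's finiteness question for such varieties in every dimension and characteristic. Two of the steps hold more generally. Using the $F$-signature, we show that on any strongly $F$-regular variety only finitely many Brauer classes vanish at the generic point. We also show that the regular locus of a henselian strongly $F$-regular singularity has only finitely many Brauer classes of any given order.
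\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regular locus of a strongly $F$-regular singularity satisfies several finiteness theorems. Its \'etale fundamental group is finite \cite{CRST}, and the torsion of its Picard group is finite and bounded in terms of the $F$-signature \cite{CR,Pol22,Mar}. Globally, C.~Vial proved that the regular locus of a projective globally $F$-regular variety has a finite Nori fundamental group scheme \cite{Via}. All of these results concern cohomology in degree one.

In degree two, the basic invariant is the Brauer group. M.~Artin asked whether $\Br(Y)$ is finite for every scheme $Y$ proper over $\Z$; see \cite[IV, \S2]{Mil}. For smooth projective varieties over finite fields, a positive answer implies the Tate conjecture for divisors. Globally $F$-regular varieties are the characteristic $p$ counterpart of varieties of Fano type \cite{SS}, so for them one expects finiteness even over an algebraically closed field, and even after removing the singularities.

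\begin{question}\label{que.main}
Let $X$ be a projective globally $F$-regular variety with regular locus $U$. Are the groups $\Br(X)$ and $\Br(U)$ finite?
\end{question}

For smooth $X$, a positive answer follows from the recent theorem of E.~Jovinelly, B.~Lehmann and E.~Riedl that $X$ is rationally chain connected \cite{JLR}. Indeed, a decomposition of the diagonal \cite{BlS} bounds the exponent of $\Br(X)$, and Frobenius splitting rules out a unipotent part; cf.\ \cite{JR}.

For singular $X$ there are three further difficulties. No resolution of $X$ is known to exist. The map $\Br(X)\to\Br(U)$ need not be injective for a normal variety \cite{Oja}. Finally, $U$ is not proper, so it may carry wildly ramified classes of order $p$. Such classes make $\Br(U)$ infinite for a Fano threefold with canonical Gorenstein singularities; see Example~\ref{ex.fano}. We know of no earlier answer to Question~\ref{que.main} for singular varieties of arbitrary dimension.

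\begin{terminology}
We write $\Br(Y)$ for the torsion subgroup of $H^2_{\text{\'et}}(Y,\Gm)$. It contains the group of classes of Azumaya algebras. A variety over a finite field is called globally (resp.\ strongly) $F$-regular if its base change to the algebraic closure is such a variety.
\end{terminology}

\begin{mainthm}[Theorems~\ref{thm.main} and~\ref{thm.finitefield}]
Let $X$ be a projective globally $F$-regular variety over an algebraically closed or finite field of characteristic $p>0$, and let $U$ be its regular locus. Then $\Br(X)$ and $\Br(U)$ are finite. Moreover, $\Br(Y)$ is finite for every proper strongly $F$-regular variety $Y$ birational to $X$.
\end{mainthm}

The proof has three independent steps, which we describe over an algebraically closed field $k$. The first, in Section~\ref{sec.kernel}, compares $X$ with $U$. A Brauer class that vanishes on $U$ comes from a compatible family of local divisor classes. We control such families with the $F$-signature, using its semicontinuity and its transformation rule under cyclic covers \cite{CR}.

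\begin{thmA}[Theorem~\ref{thm.kernel}]
For every strongly $F$-regular variety $X$, the kernel of $\Br(X)\to\Br(k(X))$ is finite.
\end{thmA}

The second step, in Section~\ref{sec.torsion}, counts the classes of a given order. For order $p$ this is a problem about the Cartier operator on $H^1(U,\Omega^1_U)$, a space that is infinite dimensional as soon as $X$ is singular in codimension two. At the points of codimension two, we use the transformation rule again to reduce to a toric computation.

\begin{thmB}[Theorem~\ref{thm.torsion}]
Let $X$ be a strongly $F$-regular variety. Let $V$ be either the regular locus of the henselization of $X$ at a closed point, or, if $X$ is proper and globally $F$-split, the regular locus of $X$. Then $\Br(V)[n]$ is finite for every $n\geq1$.
\end{thmB}

The last step, in Section~\ref{sec.exponent}, bounds the exponent. It is the only one that relies on the preprint \cite{JLR}. Chains of rational curves may pass through the singularities, so we work with the very free curves of higher genus constructed there.

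\begin{thmC}[Corollary~\ref{cor.exponent}]
If $U$ is the regular locus of a projective globally $F$-regular variety, then $\Br(U)$ has finite exponent.
\end{thmC}

Finite fields are treated in Section~\ref{sec.finite}. We do not prove the local analog of Theorem~C. Thus the finiteness of the whole Brauer group in the henselian case of Theorem~B is not settled here; see Question~\ref{que.local}.

\section{Conventions and preliminaries}

\begin{convention}
We fix an algebraically closed field $k$ of characteristic $p>0$ and write $q=p^e$. Until Section~\ref{sec.finite}, a variety is an integral separated $k$-scheme of finite type. Unless stated otherwise, rings are noetherian and $F$-finite of characteristic $p$. Such rings are excellent and are quotients of regular rings \cite[Remark 13.6]{Gab}. An open subset is \emph{big} if its complement has codimension at least two.
\end{convention}

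\subsection{The $F$-signature}
Let $(R,\m,\kappa)$ be a local ring, and let $a_e(R)$ be the largest rank of a free summand of $F^e_*R$. The $F$-signature is
\[
s(R)=\lim_{e\to\infty}a_e(R)/q^{\delta},\qquad \delta=\dim R+\log_p[\kappa:\kappa^p];
\]
see \cite{Tuc}. If $R$ is a domain, $q^\delta$ is the rank of $F^e_*R$. One has $s(R)>0$ exactly when $R$ is strongly $F$-regular \cite{AL}, and $s(R)=1$ exactly when $R$ is regular \cite{HL}. Strongly $F$-regular rings are normal, Cohen--Macaulay and $F$-split. We use the following known results.

\begin{theorem}\label{thm.facts}
Let $(R,\m)$ be a strongly $F$-regular local ring.
\begin{enumerate}
\item\label{f.flat} One has $s(R)\leq s(R_\p)$ for every prime $\p$. If $R\to R'$ is flat and local, then $s(R')\leq s(R)$, with equality if $\m R'$ is the maximal ideal \cite[\S5]{Yao}.
\item\label{f.lsc} On a variety $X$, the function $x\mapsto s(\sO_{X,x})$ is lower semicontinuous \cite{Pol18}.
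\item\label{f.cyclic} Let $D$ be a divisor whose class has finite order $n$, possibly divisible by $p$. The cyclic cover $S=\bigoplus_{i=0}^{n-1}R(iD)$ is a $\Z/n$-graded local domain with maximal ideal $\m\oplus\bigoplus_{i\neq0}R(iD)$, and $s(S)=n\cdot s(R)$ \cite[Theorem C, Proposition 4.20]{CR}.
\item\label{f.pi} If $R$ is strictly henselian of dimension at least two, the fundamental group of its punctured spectrum is finite of order prime to $p$. The normalization of $R$ in the universal cover is strongly $F$-regular \cite[Theorems A and B]{CRST}.
\end{enumerate}
\end{theorem}

\subsection{Globally $F$-regular varieties}
A normal variety $X$ is \emph{globally $F$-split} if $\sO_X\to F_*\sO_X$ splits. It is \emph{globally $F$-regular} if for every effective divisor $D$ the map $\sO_X\to F^e_*\sO_X(D)$ splits for some $e>0$. In that case $X$ is globally $F$-split and strongly $F$-regular. If $X$ is also projective, the section ring of any ample line bundle is strongly $F$-regular \cite{SS}.

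Let $C$ be a smooth projective curve of genus $g$ and $V$ a smooth variety. A morphism $u\colon C\to V$ is \emph{very free} if every nonzero locally free quotient of $u^*T_V$ has slope at least $2g+1$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{JLR}}]\label{thm.JLR}
Let $X$ be a projective globally $F$-regular variety. There is a finite purely inseparable cover $X'\to X$ by a normal variety whose smooth locus contains a very free curve.
\end{theorem}

\subsection{Class groups and Brauer groups}\label{sub.brauer}
Let $X$ be a normal variety. Then $\Cl X$ has a divisible subgroup with finitely generated quotient. For projective $X$, take the algebraically trivial classes and use the theorem of the base \cite[Chapter 6, \S6]{Lan}. In general, Nagata's compactification and Chow's lemma show that $\Cl X$ is a quotient of the class group of a normal projective variety.

Let $V$ be a regular integral noetherian scheme with function field $K$. Then $H^2_{\text{\'et}}(V,\Gm)=\Br(V)$ injects into $\Br(K)$. By \emph{purity} \cite{Ces}, its image is the intersection of the groups $\Br(\sO_{V,x})$ over the points $x$ of codimension one.

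\section{Generically trivial Brauer classes}\label{sec.kernel}

\subsection{Divisibility in local class groups}
The next proof counts rank one summands of $F^e_*R$. This method was used by T.~Polstra and I.~Martin to treat the case $A=0$ \cite{Pol22,Mar}.

\begin{proposition}\label{pro.saturation}
Let $(R,\m)$ be a strongly $F$-regular local ring with residue field $k$, and let $A\subset\Cl R$ be a finitely generated subgroup. Then the torsion subgroup of $(\Cl R)/A$ is finite.
\end{proposition}

\begin{proof}
Write $s=s(R)$. We may assume $d=\dim R\geq1$. Choose effective divisors $D_1,\dots,D_\rho$ whose classes generate $A$, and $0\neq f\in R$ with $\dv f\geq\sum D_i$. For $0\neq h\in R$ put
\[
l_e(h)=\len R/(\m^{[q]},h).
\]
Then $l_e(hh')\leq l_e(h)+l_e(h')$, and $l_e(h)=O(q^{d-1})$ for fixed $h$. Choose $c>0$ with $l_e(f)\leq cq^{d-1}$ for all $e$, and an integer $M\geq4c/s$. Call a class $\lambda\in\Cl R$ \emph{small} if $n\lambda=\sum b_i[D_i]$ for some $n\geq1$ and some integers $b_i$ with $|b_i|\leq n/M$.

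\begin{claim}
There are at most $2/s$ small classes.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\lambda=[E]$ be small, with $n$ and $b_i$ as above. Choose $0\neq g\in R$ with $-\dv g\leq nE\leq\dv g$. Write $q=nq'+r$ with $0\leq r<n$. Then $-qE$ is linearly equivalent to
\[
G_e=-q'\sum b_iD_i-rE,
\]
and $-\dv h_e\leq G_e\leq\dv h_e$ for $h_e=gf^{\lceil q/M\rceil}$. Hence $R(-qE)$ is isomorphic to the ideal $J_e=h_eR(G_e)$, which contains $h_e^2$.

Take a surjection $F^e_*R\to R^{\oplus a_e}$ with $a_e=a_e(R)$. Since $k$ is perfect, the image of $F^e_*J_e$ in $k^{\oplus a_e}$ has codimension at most $l_e(h_e^2)$. By Nakayama's lemma, $F^e_*J_e$ has a free summand of rank at least
\[
a_e-l_e(h_e^2)\geq\bigl(s-2c/M-o(1)\bigr)q^d\geq\bigl(s/2-o(1)\bigr)q^d.
\]
The reflexive hull of $F^e_*R(-qE)\otimes R(E)$ is $F^e_*R$. So $R(E)$ is a summand of $F^e_*R$ with at least this multiplicity.

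The modules $R(E)$ have local endomorphism ring $R$, and distinct classes give nonisomorphic modules. Hence the summands belonging to finitely many distinct classes split off simultaneously. As $F^e_*R$ has rank $q^d$, the claim follows by letting $e\to\infty$.
\end{proof}

For each torsion element of $(\Cl R)/A$, choose a representative $\lambda$ and a relation $n\lambda=\sum b_i[D_i]$ with $0\leq b_i<n$. Attach to it the point $(b_i/n)_i$ of $[0,1)^\rho$. Cut this cube into $M^\rho$ cubes of side $1/M$. Two representatives whose points lie in the same cube differ by a small class. Therefore there are at most $2M^\rho/s$ torsion elements.
\end{proof}

\begin{corollary}\label{cor.divisible}
With $R$ as above, $\Cl R$ has no nonzero divisible subgroup. If $X$ is a projective globally $F$-regular variety, then $\Cl X$ is finitely generated.
\end{corollary}

\begin{proof}
Let $\Delta\subset\Cl R$ be divisible. Its torsion subgroup is divisible and finite, hence zero. If $0\neq\lambda\in\Delta$, then $(\Cl R)/\Z\lambda$ contains $\Q/\Z$, contradicting Proposition~\ref{pro.saturation}.

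For the second statement we may assume $\dim X\geq1$. Let $R$ be the local ring at the vertex of the section ring of an ample Cartier divisor $H$. Then $\Cl R=(\Cl X)/\Z H$. So every divisible subgroup of $\Cl X$ lies in $\Z H$ and is zero. We conclude by \S\ref{sub.brauer}.
\end{proof}

\subsection{The sheaf of local class groups}
Let $X$ be a strongly $F$-regular variety and $j\colon U\to X$ the inclusion of its regular locus. Consider the \'etale sheaf $\sC=R^1j_*\Gm$. Its stalk at a geometric point over $x$ is $\Cl\sO^{\mathrm{sh}}_{X,x}$. The set of points at which a section of $\sC$ vanishes is Zariski open. In particular, a section is determined by its stalks at closed points.

The following statement is in the spirit of the stabilization theorems for quasi-\'etale covers and quasi-torsors in \cite{BCGST,Via}.

\begin{proposition}\label{pro.sections}
The torsion subgroup $G$ of $H^0(X,\sC)$ is finite.
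\end{proposition}

\begin{proof}
For a subset $T\subset X$, let $G_T\subset G$ consist of the sections that vanish at all points of $T$. We prove by noetherian induction that $G_T$ has finite index for every closed $T$. The case $T=X$ is the proposition.

Let $\eta$ be a generic point of $T$ and $z$ a closed point of $\overline{\{\eta\}}$. By Proposition~\ref{pro.saturation} with $A=0$, the subgroup $G_{\{z\}}$ has finite index. It is contained in $G_{\{\eta\}}$, so the latter has finite index too. By Theorem~\ref{thm.facts}(\ref{f.lsc}) there is an open $W\ni\eta$, disjoint from the other components of $T$, such that
\begin{equation}\label{eq.half}
2s(\sO_{X,x})>s(\sO_{X,\eta})\qquad\text{for all }x\in W.
\end{equation}

Let $\sigma\in G_{\{\eta\}}$, let $x\in W\cap T$ be a closed point, and put $R=\sO^{\mathrm{sh}}_{X,x}$. Let $n$ be the order of $\sigma_x=[D]\in\Cl R$, and let $S$ be the corresponding cyclic cover. Choose a prime $\p\subset R$ over $\eta$ and a prime $\mathfrak q\subset S$ over $\p$. Since $\sigma$ vanishes at $\eta$, the modules $R(iD)_\p$ become free over the strict henselization of $R_\p$. Hence they are free, and $\sO_{X,\eta}\to S_{\mathfrak q}$ is flat. Parts (\ref{f.flat}) and (\ref{f.cyclic}) of Theorem~\ref{thm.facts} give
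\[
n\cdot s(\sO_{X,x})=n\cdot s(R)=s(S)\leq s(S_{\mathfrak q})\leq s(\sO_{X,\eta}).
\]
By \eqref{eq.half}, $n=1$. So $\sigma$ vanishes at the closed points of $W\cap T$, and hence on $W\cap T$. Thus $G_T$ contains $G_{\{\eta\}}\cap G_{T\smallsetminus W}$, which has finite index by induction.
\end{proof}

\begin{theorem}\label{thm.kernel}
For every strongly $F$-regular variety $X$, the kernel of $\Br(X)\to\Br(k(X))$ is finite.
\end{theorem}

\begin{proof}
Since $X$ is normal, $j_*\Gm=\Gm$. The Leray spectral sequence gives an exact sequence
\[
\Cl X=\Pic U\to H^0(X,\sC)\to H^2_{\text{\'et}}(X,\Gm)\to\Br(U),
\]
and $\Br(U)\subset\Br(k(X))$. Let $A$ be the image of the first map, and let $A'\subset H^0(X,\sC)$ consist of the sections with a positive multiple in $A$. The kernel in question is $A'/A$. It is a torsion group, so it suffices to show that $A'$ is finitely generated.

By Corollary~\ref{cor.divisible}, a divisible subgroup of $\Cl X$ maps to zero in the stalk of $\sC$ at every closed point. So $A$ is finitely generated by \S\ref{sub.brauer}, and $A'\otimes\Q=A\otimes\Q$ is finite dimensional. We may therefore choose closed points $x_1,\dots,x_r$ such that an element of $A'\otimes\Q$ vanishing in each $\sC_{x_i}\otimes\Q$ vanishes in $\sC_x\otimes\Q$ for every closed point $x$.

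Consider $A'\to\bigoplus_i\sC_{x_i}$. Its image is finitely generated, by Proposition~\ref{pro.saturation} applied to the image of $A$ in each $\sC_{x_i}$. A section in its kernel has torsion stalks at all closed points, so it is a torsion section by quasi-compactness. Hence the kernel is finite by Proposition~\ref{pro.sections}.
\end{proof}

\section{The Cartier operator and classes of order $p$}\label{sec.torsion}

\subsection{Two conditions on the Cartier operator}
Let $V$ be a regular $F$-finite scheme, and let $\Omega^i_V$ denote its absolute differential forms. The de Rham complex $F_*\Omega^\bullet_V$ is a complex of vector bundles with $\sO_V$-linear differentials. Let $B_V\subset Z_V\subset F_*\Omega^1_V$ be the subbundles of locally exact and of closed forms. Then $B_V\cong F_*\sO_V/\sO_V$, and the Cartier operator gives an exact sequence of $\sO_V$-modules
\begin{equation}\label{eq.cartier}
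0\to B_V\to Z_V\xrightarrow{\ C\ }\Omega^1_V\to0.
\end{equation}
The inclusion $\iota\colon Z_V\to\Omega^1_V$ is $p$-linear, that is, $\iota(ax)=a^p\iota(x)$. Put
\[
\Phi(V)=\ker\bigl(\iota-C\colon H^1(V,Z_V)\to H^1(V,\Omega^1_V)\bigr).
\]
We consider the following conditions on $V$.
\begin{itemize}
\item[(C1)] The map $C\colon H^0(V,Z_V)\to H^0(V,\Omega^1_V)$ is surjective.
\item[(C2)] The group $\Phi(V)$ is finite.
\end{itemize}
Condition (C1) says that the connecting map $H^0(V,\Omega^1_V)\to H^1(V,B_V)$ is zero. Equivalently, $H^1(V,B_V)\to H^1(V,Z_V)$ is injective.

We prove both conditions for the regular locus of a strongly $F$-regular ring, by reducing to dimension two over imperfect residue fields. This reduction for the Cartier operator goes back to T.~Kawakami and K.~Sato \cite{KS25}, who used it to extend one-forms, and we claim no novelty for (C1). The new point is (C2).

\begin{lemma}\label{lem.descent}
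Let $g\colon V'\to V$ be a flat morphism of regular $F$-finite schemes whose relative Frobenius is an isomorphism. Suppose that $H^1(V,\mathcal E)\to H^1(V',g^*\mathcal E)$ is injective for every vector bundle $\mathcal E$. If $V'$ satisfies \textup{(C1)} and \textup{(C2)}, so does $V$.
\end{lemma}

\begin{proof}
The complex $F_*\Omega^\bullet_V$ is the relative de Rham complex of $F\colon V\to V$, so it pulls back to $F_*\Omega^\bullet_{V'}$. Hence \eqref{eq.cartier} pulls back to the corresponding sequence on $V'$, and pullback of forms commutes with $\iota$ and $C$. Apply the injectivity to $B_V$ for (C1) and to $Z_V$ for (C2).
\end{proof}

The relative Frobenius is an isomorphism for \'etale maps, for strict henselizations, and for completions of $F$-finite rings. We will also need the following form of a standard finiteness argument.

\begin{lemma}\label{lem.equalizer}
Let $N$ and $M$ be modules over a ring $R$, with $N$ finitely generated. Let $C\colon N\to M$ be linear and injective, and let $\iota\colon N\to M$ be $p$-linear. Then $\{x\in N\mid\iota x=Cx\}$ is finite.
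\end{lemma}

\begin{proof}
Let $N'\subset N$ be the submodule generated by this set. If $\iota x=Cx$, then $\iota(ax)=C(a^px)$. So $\varphi=C^{-1}\iota$ is a $p$-linear endomorphism of $N'$, and we must count its fixed points. If a fixed point lies in $\p N'_\p$, it lies in $\p^qN'_\p$ for all $q$, so it is zero in $N'_\p$. Thus the fixed points inject into $\bigoplus_{\p\in\Ass N'}N'\otimes\kappa(\p)$. Finally, a $p$-linear endomorphism of an $r$-dimensional vector space has at most $p^r$ fixed points.
\end{proof}

\subsection{The toric case}
Let $\Lambda$ be a lattice of rank two and $\rho_1,\rho_2\colon\Lambda\to\Z$ two linearly independent surjective linear forms. We call $P=\{w\in\Lambda\mid\rho_1(w)\geq0,\ \rho_2(w)\geq0\}$ a \emph{toric monoid}. The next computation uses the weight decomposition of toric de Rham complexes; cf.\ \cite{BTLM}.

\begin{lemma}\label{lem.toric}
Let $\kappa$ be an $F$-finite field and $P$ a toric monoid. The punctured spectrum of $\kappa[[P]]$ satisfies \textup{(C1)} and \textup{(C2)}.
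\end{lemma}

\begin{proof}
Let $V$ be the complement of the origin in $\Spec\kappa[P]$. Under completion, the groups $H^0$ are tensored with $\kappa[[P]]$. The groups $H^1$ are supported at the origin and do not change. So it suffices to treat $V$. We compute with the two toric charts $V_1,V_2$ and their intersection $V_{12}=\Spec\kappa[\Lambda]$.

Forms on these charts are graded by $\Lambda$. The differential preserves weights. The operator $C$ sends weight $pw$ to weight $w$ and kills the weights outside $p\Lambda$. Identify $v\in\Lambda/p\Lambda$ with $\dlog\chi^v$. On $V$, $V_1$, $V_2$ or $V_{12}$, the one-forms of weight $w$ vanish unless $\chi^w$ is regular. In that case they are
\[
\chi^w\bigl(\Omega^1_\kappa\oplus(\kappa\otimes W_w)\bigr).
\]
Here $W_w\subset\Lambda/p\Lambda$ is cut out by those $\rho_i$ for which $\rho_i(w)=0$ and the $i$-th boundary divisor meets the open set. If $w\in p\Lambda$, the closed forms among them are
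\begin{equation}\label{eq.closed}
\chi^w\bigl(Z_\kappa\oplus(\kappa^p\otimes W_w)\bigr).
\end{equation}
Since $W_{pw}=W_w$ and $C\colon Z_\kappa\to\Omega^1_\kappa$ is surjective, (C1) follows.

Next, the \v Cech complex of closed one-forms is a direct summand of that of all one-forms, as a complex of abelian groups. In a weight $w\in p\Lambda$ this is clear from \eqref{eq.closed}. For $w\notin p\Lambda$, choose $\xi\in\Hom(\Lambda,\F_p)$ with $\xi(w)=1$ and view it as an invariant vector field. By Cartan's formula, $\omega\mapsto d\langle\xi,\omega\rangle$ is a projection onto the closed forms of weight $w$. Therefore $\iota$ is injective on $H^1(V,Z_V)$.

Let $x=\sum x_w\in\Phi(V)$, a finite sum. If $x_w\neq0$ for some $w\neq0$, we can choose such a $w$ with $x_{pw}=0$. Then $\iota x_w=Cx_{pw}=0$, a contradiction. So $x$ has weight zero. Let $W$ be the quotient of $\Lambda/p\Lambda$ by the sum of the kernels of $\rho_1$ and $\rho_2$ modulo $p$. In weight zero,
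\[
H^1(V,Z_V)_0=\kappa^p\otimes W,\qquad H^1(V,\Omega^1_V)_0=\kappa\otimes W,
\]
and $\iota-C$ sends $a^p\otimes v$ to $(a^p-a)\otimes v$. Thus $\Phi(V)=W$ is finite.
\end{proof}

\subsection{The two-dimensional case}
Over an algebraically closed residue field, the next lemma is part of the description of strongly $F$-regular surface singularities in \cite{LMM}. We deduce the general case from that one. See \cite{KS26} for a classification over imperfect residue fields.

\begin{lemma}\label{lem.structure}
Let $(R,\m,\kappa)$ be a strictly henselian strongly $F$-regular local ring of dimension two whose punctured spectrum is simply connected. Then $\hat R\cong\kappa[[P]]$ for a toric monoid $P$.
\end{lemma}

\begin{proof}
We may assume that $R$ is not regular.

\emph{Step 1: enlarging the residue field.} Lift a $p$-basis of $\kappa$ to $t_1,\dots,t_r\in R$, and let $R_\infty$ be the colimit over $e$ of the rings $R[T_1,\dots,T_r]/(T_i^q-t_i)$. This is a flat henselian local $R$-algebra with maximal ideal $\m R_\infty$ and residue field $\bar\kappa$. It is noetherian by \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. Let $R'$ be its completion. Then $s(R')=s(R)$ by Theorem~\ref{thm.facts}(\ref{f.flat}).

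The map $\Spec R_\infty\to\Spec R$ is a universal homeomorphism. Completing a noetherian henselian local ring does not change the finite \'etale covers of its punctured spectrum \cite{Elk}. So the punctured spectrum of $R'$ is simply connected.

By \cite[Theorem 2.11.5]{LMM}, $R'\cong\bar\kappa[[u,v]]^G$ for a finite linearly reductive group scheme $G$ that fixes the origin and acts freely elsewhere. Simple connectedness forces $G$ to be connected, hence diagonalizable by Nagata's theorem. Thus $R'$ is a completed toric surface singularity. Its class group is cyclic of some order $n>1$, and $s(R')=1/n$. The exceptional curves of its minimal resolution $\tilde Y$ form a chain $E_1,\dots,E_m$. Any divisor on $\tilde Y$ with intersection numbers $(1,0,\dots,0)$ against this chain generates $\Cl R'$.

\emph{Step 2: descending a generator.} Let $Y$ be the blowup of $\m$, so that $Y'=Y\otimes_RR'$ is the blowup of $\m R'$. The singularity $R'$ is rational with fundamental cycle $\sum E_i$. Hence $Y'$ is obtained from $\tilde Y$ by contracting the curves orthogonal to this cycle, and $\m\sO_{\tilde Y}=\sO_{\tilde Y}(-\sum E_i)$; see \cite{Lip}. The curve $E_1$ is not contracted, and the closed fiber of $Y'$ is smooth at a general point of it.

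The closed fiber of $Y$ is therefore smooth over $\kappa$ on a dense open subset of the corresponding component. As $\kappa$ is separably closed, we may choose a general $\kappa$-rational point $y$ there. Let $h\in\sO_{Y,y}$ lift a uniformizer of the closed fiber. Since $R$ is henselian, $\Spec\sO_{Y,y}/(h)$ is finite over $R$. It is a Cartier divisor on $Y$ that meets the closed fiber only at $y$, transversally. Its pullback to $\tilde Y$ has intersection numbers $(1,0,\dots,0)$. So its image $D$ in $\Spec R$ generates $\Cl R'$. By faithful flatness $\Cl R\to\Cl R'$ is injective, and $D$ has order $n$ in $\Cl R$.

\emph{Step 3: the cyclic cover.} Let $(S,\n)$ be the cyclic cover defined by $D$. By Theorem~\ref{thm.facts}(\ref{f.cyclic}), $s(S)=n\cdot s(R)=1$, so $S$ is regular. Choose homogeneous generators $x_1,x_2$ of $\n$. The exponents of the monomials of degree $0\in\Z/n$ in $x_1,x_2$ form a toric monoid $P$. Let $J\subset R$ be generated by the nonconstant monomials of degree zero.

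Since $S_i\subset\n$ for $i\neq0$, we have $(\n^N)_0\subset J+(\n^{N+1})_0$ for all $N\geq1$. Moreover $\n_0=\m$, and $(\n^N)_0\subset\m^2$ for large $N$. Hence $J=\m$ by Nakayama's lemma. A coefficient field now gives a surjection $\kappa[[P]]\to\hat R$. It is an isomorphism because its source is a domain of dimension two.
\end{proof}

\begin{corollary}\label{cor.surface}
The punctured spectrum of a two-dimensional strongly $F$-regular local ring $R$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{corollary}

\begin{proof}
Let $R^{\mathrm{sh}}\subset R_1$ be the cover of Theorem~\ref{thm.facts}(\ref{f.pi}). By Lemmas~\ref{lem.structure} and~\ref{lem.toric}, the statement holds for $\hat R_1$. Apply Lemma~\ref{lem.descent} to the punctured spectra of
\[
R\to R^{\mathrm{sh}}\to R_1\to\hat R_1.
\]
The outer maps are injective on $H^1$ by faithfully flat base change. The middle one is injective by the trace, since its degree is prime to $p$.
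\end{proof}

\subsection{The general case}

\begin{proposition}\label{pro.affine}
The regular locus $V$ of the spectrum of a strongly $F$-regular domain $R$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{proposition}

\begin{proof}
If $R$ is regular, $V$ is affine and there is nothing to prove. Otherwise let $I$ be the ideal of the singular locus, and $\Xi$ the finite set of primes of height two containing $I$. For $\xi\in\Xi$, let $V_\xi$ be the punctured spectrum of $R_\xi$.

For a vector bundle $\mathcal E$ on $V$, the module $E=H^0(V,\mathcal E)$ is finitely generated and reflexive. So $H^0_I(E)=H^1_I(E)=0$ and $H^1(V,\mathcal E)=H^2_I(E)$. The localization of this module at $\xi\in\Xi$ is $H^1(V_\xi,\mathcal E)$. If $f,g\in I$ is an $E$-regular sequence, then
\begin{equation}\label{eq.ass}
\Ass H^2_I(E)=\Ass\Ext^2_R(R/I,E)=\Ass\Hom_R\bigl(R/I,E/(f,g)E\bigr),
\end{equation}
which is a finite set.

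The module $F_*R/R$ is a summand of $F_*R$. So it is maximal Cohen--Macaulay and equal to $H^0(V,B_V)$. By \eqref{eq.ass}, the associated primes of $H^1(V,B_V)$ lie in $\Xi$. In other words,
\begin{equation}\label{eq.inj}
H^1(V,B_V)\to\bigoplus_{\xi\in\Xi}H^1(V_\xi,B_{V_\xi})\quad\text{is injective.}
\end{equation}
Thus (C1) for $V$ follows from Corollary~\ref{cor.surface}.

Let $N_0$ be the kernel of $H^1(V,Z_V)\to\bigoplus_\xi H^1(V_\xi,Z_{V_\xi})$. The groups $\Phi(V_\xi)$ are finite, so it remains to show that $\Phi(V)\cap N_0$ is finite. We check the hypotheses of Lemma~\ref{lem.equalizer}.

First, $C$ is injective on $N_0$. Indeed, if $x\in N_0$ and $Cx=0$, then $x$ is the image of some $b\in H^1(V,B_V)$. By (C1) for $V_\xi$, the class $b$ vanishes on each $V_\xi$. So $b=0$ by \eqref{eq.inj}.

Second, $N_0$ is finitely generated. Put $E=H^0(V,Z_V)$. The associated primes of $N_0$ have height at least three and are finite in number by \eqref{eq.ass}. We may assume $N_0\neq0$. Let $J\supset I$ be the intersection of these primes. Then
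\[
N_0\subset H^0_J\bigl(H^2_I(E)\bigr)=H^2_J(E).
\]
As $E$ is reflexive and $J$ has height at least three, we have
\[
\operatorname{depth}E_\p+\operatorname{ht}\bigl((J+\p)/\p\bigr)\geq3\qquad\text{for all primes }\p\not\supset J.
\]
By Grothendieck's finiteness theorem \cite[9.5.2]{BrS}, $H^2_J(E)$ is finitely generated.
\end{proof}

\begin{proposition}\label{pro.proper}
Let $X$ be a proper, strongly $F$-regular and globally $F$-split variety. Then its regular locus $U$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{proposition}

\begin{proof}
Let $j\colon U\to X$ be the inclusion and $B=F_*\sO_X/\sO_X=j_*B_U$. By Proposition~\ref{pro.affine}, the sequence of coherent sheaves
\[
0\to B\to j_*Z_U\xrightarrow{\ C\ }j_*\Omega^1_U\to0
\]
is exact. Since $F_*\sO_X\cong\sO_X\oplus B$ and $h^1(F_*\sO_X)=h^1(\sO_X)$, we have $H^1(X,B)=0$. This gives (C1). It also shows that $C$ maps $H^1(X,j_*Z_U)$ injectively into $H^1(X,j_*\Omega^1_U)\subset H^1(U,\Omega^1_U)$.

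Take a finite affine cover $X=\bigcup X_i$. The groups $\Phi(U\cap X_i)$ are finite by Proposition~\ref{pro.affine}. By the Leray sequence, the kernel of $\Phi(U)\to\bigoplus_i\Phi(U\cap X_i)$ lies in the finite-dimensional space $H^1(X,j_*Z_U)$. It is finite by Lemma~\ref{lem.equalizer} with $R=k$.
\end{proof}

\begin{theorem}\label{thm.torsion}
Let $X$ be a strongly $F$-regular variety, and let $V$ be either
\begin{enumerate}
\item the regular locus of $\Spec\sO^{\mathrm h}_{X,x}$ for a closed point $x$, or
\item the regular locus of $X$, where $X$ is proper and globally $F$-split.
\end{enumerate}
Then $\Br(V)[n]$ is finite for every $n\geq1$.
\end{theorem}

\begin{proof}
We may assume that $n$ is prime. If $n\neq p$, then $\Br(V)[n]$ is a quotient of $H^2_{\text{\'et}}(V,\mu_n)$. This group is finite by Deligne's constructibility theorem \cite{Del}; in case (1) it is a stalk of $R^2j_*\mu_n$.

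Let $n=p$ and $\nu=\Gm/\Gm^p$. The sequences of \'etale sheaves
\[
0\to\Gm\xrightarrow{\ p\ }\Gm\to\nu\to0,\qquad
0\to\nu\xrightarrow{\dlog}Z_V\xrightarrow{\iota-C}\Omega^1_V\to0
\]
are exact \cite[III, Proposition 4.14]{Mil}. They give exact sequences
\begin{gather}
0\to(\Pic V)/p\to H^1_{\text{\'et}}(V,\nu)\to\Br(V)[p]\to0,\label{eq.kummer}\\
H^0(V,Z_V)\xrightarrow{\iota-C}H^0(V,\Omega^1_V)\to H^1_{\text{\'et}}(V,\nu)\to\Phi(V)\to0.\label{eq.log}
\end{gather}
By Propositions~\ref{pro.affine} and~\ref{pro.proper}, $V$ satisfies (C1) and (C2). So it suffices to prove that the first map in \eqref{eq.log} is surjective.

In both cases $R=H^0(V,\sO_V)$ is henselian local with residue field $k$, and $H^0(V,\Omega^1_V)$ is a finite $R$-module. Choose generators $\omega_1,\dots,\omega_r$. By (C1) there are closed forms $\eta_i$ with $C\eta_i=\omega_i$. Write $\eta_i=\sum_lm_{il}\omega_l$ as forms. For $a_i\in R$, the closed form $\eta=\sum a_i^p\eta_i$ satisfies
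\[
(\iota-C)\eta=\sum_l\Bigl(\sum_im_{il}a_i^p-a_l\Bigr)\omega_l.
\]
For any $b_l\in R$, the system $\sum_im_{il}a_i^p-a_l=b_l$ defines an \'etale $R$-scheme. It has a solution in $k$, because an \'etale endomorphism of the group $\mathbb G_{\mathrm a}^r$ is surjective. By Hensel's lemma it has a solution in $R$.
\end{proof}

\section{On the finiteness of the Brauer group}\label{sec.exponent}

\subsection{Bounding the exponent}
The following argument is a variant of the decomposition of the diagonal \cite{BlS}. The rational equivalence it uses takes place on complete curves inside $V$, so it applies to $p$-primary classes although $V$ need not be proper.

\begin{proposition}\label{pro.exponent}
Let $V$ be a smooth quasi-projective variety with a very free curve $u\colon C\to V$. Then $\Br(V)$ has finite ex\-po\-nent.
\end{proposition}

\begin{proof}
Let $g$ be the genus of $C$, and let $m$ be the degree of some separable map $C\to\bP^1$. By Serre duality, $H^1(C,u^*T_V(-c-c'))=0$ for all points $c,c'$. So $u^*T_V$ is a quotient of a sum of copies of $\sO_C(c)$.

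Precompose $u$ with a $k$-linear Frobenius morphism of degree $q>2g-2+2m$. The new source, which we again call $C$, has genus $g$ and admits a separable map $t\colon C\to\bP^1$ of degree $m$. Now $u^*T_V$ is a quotient of a sum of line bundles of degree $q$. We may assume that the fibers $t^{-1}(0)=\{c_1,\dots,c_m\}$ and $t^{-1}(\infty)=\{c_{m+1},\dots,c_{2m}\}$ are reduced. Then
\[
H^1\bigl(C,u^*T_V(-c_1-\dots-c_{2m})\bigr)=0.
\]
Hence the scheme of morphisms $C\to V$ that agree with $u$ at $c_2,\dots,c_{2m}$ is smooth at $[u]$, and evaluation at $c_1$ has surjective differential there \cite[II.1.7]{Kol}. We obtain a smooth variety $M$ and a morphism $f\colon C\times M\to V$ such that $f_1=f(c_1,-)$ is dominant, while $f_i=f(c_i,-)$ is constant for $i\geq2$.

Let $\alpha\in\Br(V)$ and $L=k(M)$. Let $\beta\in\Br(\bP^1_L)$ be the corestriction of $f^*\alpha\in\Br(C_L)$ along $t$. Corestriction commutes with base change, and $\Br(\bP^1_L)=\Br(L)$; see \cite[\S3.8 and \S5.6]{CTS}. Therefore, in $\Br(L)$,
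\[
\sum_{i\leq m}f_i^*\alpha=\beta(0)=\beta(\infty)=\sum_{i>m}f_i^*\alpha.
\]
For $i\geq2$, the class $f_i^*\alpha$ comes from $\Br(k)=0$. Thus $f_1^*\alpha=0$ in $\Br(L)$, and so in $\Br(M)$.

Fix a closed point of the generic fiber of $f_1$, of degree $N$ over $k(V)$. Its residue field splits every $\alpha\in\Br(V)$. It follows that $N\cdot\Br(V)=0$.
\end{proof}

\begin{corollary}\label{cor.exponent}
Let $U$ be the regular locus of a projective globally $F$-regular variety $X$. Then $\Br(U)$ has finite exponent.
\end{corollary}

\begin{proof}
Let $\pi\colon X'\to X$ be as in Theorem~\ref{thm.JLR}, and let $V$ be the smooth locus of $X'$. By Proposition~\ref{pro.exponent}, some $N\geq1$ kills $\Br(V)$. The open set $V\cap\pi^{-1}(U)$ is big in $V$, so by purity it has the same Brauer group. Hence $N\pi^*\alpha=0$ in $\Br(k(X'))$ for every $\alpha\in\Br(U)$. Therefore $N\deg\pi$ kills $\Br(U)$.
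\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm.main}
Let $X$ be a projective globally $F$-regular variety over $k$ with regular locus $U$. Then $\Br(U)$ is finite. If $Y$ is a proper strongly $F$-regular variety birational to $X$, for instance $Y=X$, then $\Br(Y)$ is finite.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor.exponent}, $\Br(U)=\Br(U)[n]$ for some $n$. This group is finite by Theorem~\ref{thm.torsion}.

Let $x\in U$ have codimension one. Since $Y$ is proper, the birational map extends to a morphism $\Spec\sO_{U,x}\to Y$. By purity, the image of $\Br(Y)\to\Br(k(X))$ thus lies in $\Br(U)$. The kernel is finite by Theorem~\ref{thm.kernel}.
\end{proof}

\subsection{Beyond the globally $F$-regular case}
Theorem~\ref{thm.main} fails for klt Fano varieties. Our example is a cone over a del Pezzo surface of Keel and M\textsuperscript{c}Kernan \cite{KM}. The forms on it arise as in Koll\'ar's inseparable covers \cite[V.5]{Kol}.

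\begin{example}\label{ex.fano}
Let $p=2$, and let $S\subset\bP(1,1,1,2)$ be given by
\[
z^2=x_0x_1x_2(x_0+x_1+x_2).
\]
It is a rational surface with $\omega_S=\sO_S(-1)$ and seven $A_1$ points, which lie over $\bP^2(\F_2)$. Let $X$ be defined by the same equation after adding a variable $u$ of weight one. Then $\omega_X=\sO_X(-2)$. Extracting the vertex gives a crepant morphism from a $\bP^1$-bundle over $S$. So $X$ is a Fano threefold with canonical Gorenstein singularities. Let $U$ be its regular locus.

The quartic restricts to a square on each of the lines $x_0=0$, $x_1=0$ and $x_0+x_1=0$. So each of these linear forms cuts out twice a prime divisor on $X$, and the logarithmic differentials of their ratios are regular on $U$. The two expressions
\[
\omega=\frac{u}{x_0}\,\dlog\frac{x_1}{x_0+x_1}=\frac{u}{x_0+x_1}\,\dlog\frac{x_1}{x_0}
\]
show that $\omega$ is regular on $U$. It is not closed, because $x_1/x_0$ is not a square in $k(S)$ and $k(X)=k(S)(u/x_0)$ is purely transcendental over $k(S)$.

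Hence $h^0(U,Z_U)<h^0(U,\Omega^1_U)$. The first map in \eqref{eq.log} is then a homomorphism of vector groups whose source has smaller dimension, so its cokernel is infinite. As $X$ is rational, $(\Pic U)/2$ is finite. By \eqref{eq.kummer}, $\Br(U)[2]$ is infinite.
\end{example}

The proof of Proposition~\ref{pro.exponent} needs complete curves, and a germ contains none. We are left with the local counterpart of Question~\ref{que.main}.

\begin{question}\label{que.local}
Let $V$ be the regular locus of the henselization of a strongly $F$-regular variety at a closed point. Does $\Br(V)$ have finite exponent? By Theorem~\ref{thm.torsion}, it would then be finite.
\end{question}

\section{Applications to varieties over finite fields}\label{sec.finite}

Let $\F$ be a finite field with algebraic closure $k$ and absolute Galois group $\Gamma$. For a variety $Y_0$ over $\F$, we write $Y=Y_0\otimes_\F k$ and assume that $Y$ is integral. If $H^0(Y,\sO_Y)=k$, then $H^2(\Gamma,H^0(Y,\Gm))=\Br(\F)=0$. The Hochschild--Serre spectral sequence then gives an injection
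\begin{equation}\label{eq.HS}
\ker\bigl(\Br(Y_0)\to\Br(Y)\bigr)\hookrightarrow H^1(\Gamma,\Pic Y).
\end{equation}
The group $H^1(\Gamma,A)$ is finite for every discrete $\Gamma$-module $A$ that is finitely generated over $\Z$. If $Y$ is proper, its N\'eron--Severi group is finitely generated and $H^1(\Gamma,\Pic^0Y)=0$ by Lang's theorem. So the right side of \eqref{eq.HS} is finite in that case.

\begin{theorem}\label{thm.finitefield}
Let $X_0$ be a projective globally $F$-regular variety over $\F$ with regular locus $U_0$. Then $\Br(X_0)$ and $\Br(U_0)$ are finite. So is $\Br(Y_0)$ for every proper strongly $F$-regular variety $Y_0$ over $\F$ such that $Y$ is birational to $X$.
\end{theorem}

\begin{proof}
The geometric Brauer groups are finite by Theorem~\ref{thm.main}. For $X_0$ and $Y_0$, we conclude by \eqref{eq.HS} and properness. For $U_0$, we have $H^0(U,\sO_U)=k$, and $\Pic U=\Cl X$ is finitely generated by Corollary~\ref{cor.divisible}. So \eqref{eq.HS} applies again.
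\end{proof}

More generally, a positive answer to Artin's question passes from a smooth variety to all of its proper strongly $F$-regular models.

\begin{corollary}
Let $Y_0$ be a proper strongly $F$-regular variety over $\F$. Then the kernel of $\Br(Y_0)\to\Br(\F(Y_0))$ is finite. If $Y_0$ is birational to a smooth $\F$-variety $W_0$ with finite Brauer group, then $\Br(Y_0)$ is finite.
\end{corollary}

\begin{proof}
The kernel maps to the kernel of $\Br(Y)\to\Br(k(Y))$, which is finite by Theorem~\ref{thm.kernel}. This map has finite kernel by \eqref{eq.HS}. For the second statement, the valuative criterion and purity show that the image of $\Br(Y_0)$ in $\Br(\F(Y_0))$ lies in $\Br(W_0)$.
\end{proof}

\end{document}
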